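# Exact Magnetic Response of Disordered Quantum Spin Chains with Long-Range Antiferromagnetic Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetization $m(h,T)$ of XX and Heisenberg chains of randomly placed spins with antiferromagnetic couplings $r^{-\alpha}e^{-r/\xi}$. In place of strong disorder renormalization we use rigorous inequalities for the full quantum Hamiltonian. For $\xi=\infty$ we prove a sharp threshold at $\alpha^*=1$. For $\alpha\le1$ the magnetization per site vanishes in every field and at every temperature, contrary to the predicted pseudogap law. For $\alpha>1$ it is positive in every field. We obtain the exact asymptotic response: $m\simeq(\alpha-1)h/2$ as $\alpha\downarrow1$, and $m\simeq C_\alpha L^{\alpha-1}h$ in a chain of length $L$ with $1/2<\alpha<1$. Both laws are independent of temperature and spin density. For $1<\alpha<3$ we bound $m$ by a power of $h$, which excludes infinite-randomness scaling. This bound extends to all dimensions.

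---

The local moments of a doped semiconductor sit at random positions and interact through widely distributed exchange couplings. Their susceptibility grows at low temperature with a non-Curie power [1], which Bhatt and Lee explained by the successive freezing of moments into singlets [2]. Near the metal-insulator transition the exchange acquires a power-law tail. To isolate the effect of this tail, Moure *et al.* [3] studied $S=1/2$ spins with the Hamiltonian

$$
H=\sum_{i<j}J_{ij}\left(S_i^xS_j^x+S_i^yS_j^y+\Delta S_i^zS_j^z\right), \tag{1}
$$

$$
J_{ij}=J(x_i-x_j),\qquad J(x)=|x|^{-\alpha}e^{-|x|/\xi}. \tag{2}
$$

We set the coupling strength, the lattice spacing and $k_B$ to one. Each lattice site is occupied independently with probability $p\in(0,1)$, and the chain consists of the $N$ spins in $\{1,\dots,L\}$, with open boundaries. We treat the XX model ($\Delta=0$) and the Heisenberg model ($\Delta=1$) together.

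*Random Spin Chains.—* The low-energy theory of Eq. (1) rests on the strong disorder renormalization group (SDRG). For nearest-neighbor couplings the SDRG flows to the infinite randomness fixed point (IRFP), where the density of free moments at energy $\Omega$ is $n_{FM}\sim1/\ln^2\Omega$ [4]. For $\xi=\infty$, Ref. [3] found numerically that $n_{FM}\sim\Omega^{2/z}$ with a finite dynamical exponent $z$. The susceptibility $\chi\sim T^{2/z-1}$ then crosses over from vanishing to divergent, at $\alpha^*=1.066$. Later master-equation treatments gave $z=2\alpha$ [5–7]. They predict $\chi\sim T^{1/\alpha-1}$ for all $0\le\Delta\le1$, with a pseudogap below $\alpha^*=1$ [6]. At finite $z$, however, the decimation has no small parameter, so none of these results is controlled.

The closest rigorous work concerns classical spins without disorder. Van Enter [8] and Biskup and Crawford [9] showed that an antiferromagnetic tail with $d<\alpha<d+2$ destroys spontaneous magnetization in $d$ dimensions (Ref. [9] includes $\alpha=d+2$). Like them, we use slow spin rotations of Mermin-Wagner type [10]. Our new step is to draw the rotations from a stable law matched to $\alpha$, so that the energy change becomes a positive definite form. This gives quantitative bounds for every arrangement of the quantum spins.

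We couple a field $h>0$ to $M=\sum_iS_i^x$. For $\Delta=1$ its direction is immaterial, and for $\Delta=0$ it lies in the easy plane. Let $F(h)$ be the free energy of $H-hM$ and $\langle\cdot\rangle$ the Gibbs average, with $T=0$ understood as the limit $T\to0$. Define

$$
G_L(h)=\frac{F(0)-F(h)}{L},\qquad m_L=\frac{\langle M\rangle}{L}.
$$

The function $G_L$ is even and convex, and $m_L$ is its slope (a subgradient at $T=0$). Hence

$$
G_L(h)/h\le m_L(h)\le G_L(2h)/h. \tag{3}
$$

We write $m$ for any limit point of $m_L$ as $L\to\infty$, and $\mathcal J=\sum_{x\ne0}J(x)$ for the total coupling. The following statements hold for almost every disorder realization, and $\simeq$ means that the ratio tends to one.

**Theorem 1.** *Let $\xi=\infty$, $h>0$ and $T\ge0$. Then $m=0$ for $0<\alpha\le1$, and $m>0$ for $\alpha>1$.*

**Theorem 2.** *Fix $h>0$, $T\ge0$ and $p$.*

*(a) For $\xi=\infty$ and $\alpha\downarrow1$, $m\simeq(\alpha-1)h/2$.*

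*(b) For $\xi=\infty$, $1/2<\alpha<1$ and $L\to\infty$,*

$$
m_L\simeq C_\alpha L^{\alpha-1}h,\qquad 
C_\alpha=\frac{\cos(\pi\alpha/2)}{\pi}\,\frac{\Gamma\!\left(\frac{1+\alpha}{2}\right)^2}{\Gamma(1+\alpha)}. \tag{4}
$$

*(c) For $1/2<\alpha\le1$ and $\xi\to\infty$, $m\simeq h/\mathcal J$. Here $\mathcal J\simeq2\Gamma(1-\alpha)\xi^{1-\alpha}$ for $\alpha<1$, and $\mathcal J\simeq2\ln\xi$ for $\alpha=1$.*

**Theorem 3.** *Let $\xi=\infty$ and $1<\alpha<3$. For every arrangement of the spins and all $T\ge0$, $h>0$,*

$$
m\le Ch^\gamma,\qquad
\gamma=\begin{cases}1/(2\alpha-1),&1<\alpha\le2,\\[2pt] (3-\alpha)/(1+\alpha),&2\le\alpha<3,\end{cases} \tag{5}
$$

*where $C$ depends only on $\alpha$. On $\mathbb Z^d$, $m=0$ for $\alpha\le d$. For $d<\alpha<d+2$ the bound holds with $C=C(\alpha,d)$ and $\gamma=(\kappa+d-\alpha)/(\kappa+\alpha-d)$, where $\kappa=\min(\alpha,2)$.*

The vanishing of $m$ for $\alpha\le d$ is the analogue of charge neutrality in long-range classical gases [11], and it is the elementary part of these results. The laws in Theorem 2 are of the mean-field type familiar from Kac limits [12]. The difficulty is that the couplings at short distance remain strong and frustrated, so their contribution must be shown to drop out, even at $T=0$.

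*Twisting Inequality.—* Let

$$
c_{ij}=\langle S_i^xS_j^x+S_i^yS_j^y\rangle,\qquad \mu_i=\langle S_i^x\rangle .
$$

The matrices $c_{ij}$ and $c_{ij}-\mu_i\mu_j$ are positive semidefinite, with $c_{ii}=1/2$ and $|c_{ij}|\le1/2$. We shall use repeatedly that $\sum_{ij}A_{ij}B_{ij}\ge0$ for real positive semidefinite matrices $A$ and $B$.

For $0<\kappa\le2$ and $s>0$, the function $e^{-s|y|^\kappa}$ is positive definite on $\mathbb R^d$ [13]. It is the average of $e^{iq\cdot y}$ over a symmetric stable random vector $q$. Assign an arbitrary point $y_j$ to each spin, and set

$$
U=\exp\Big(i\sum_j (q\cdot y_j)S_j^z\Big).
$$

Conjugation by $U$ leaves $S_i^zS_j^z$ unchanged. It multiplies the in-plane coupling by $\cos q\cdot(y_i-y_j)$ and adds a term odd in $q$.

Let $\omega$ be the Gibbs state in the field $h$, and $\mathcal S$ its entropy. Since $U\omega U^\dagger$ has the same entropy, the variational principle gives

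$$
F(0)\le \mathrm{Tr}\,(U\omega U^\dagger H)-T\mathcal S .
$$

We average over $q$ and use $\langle H\rangle-T\mathcal S=F(h)+h\langle M\rangle$. The result is

$$
F(0)-F(h)\le h\sum_i\mu_i-\sum_{i<j}J_{ij}\left(1-e^{-s|y_i-y_j|^\kappa}\right)c_{ij}. \tag{6}
$$

For $h=0$ and $\alpha\le2$, take $\kappa=\alpha$, divide by $s$ and let $s\to0$:

$$
\sum_{k\ne l}J_{kl}\,|y_k-y_l|^\alpha c_{kl}\le0. \tag{7}
$$

A first consequence follows for $\xi=\infty$ by choosing $y_k=x_k$. Then $\sum_{k\ne l}c_{kl}\le0$, so rotational symmetry gives $\langle M^2\rangle\le N/4$. For $\alpha\le2$ the zero-field susceptibility therefore never exceeds the Curie value of free spins,

$$
\chi_L(T)\le\frac{\langle M^2\rangle}{LT}\le\frac{N}{4LT}. \tag{8}
$$

*Absence of Infinite Randomness.—* This part holds on $\mathbb Z^d$, with $L$ replaced by the volume. In Eq. (6) take $y_i=x_i$, $\kappa=\min(\alpha,2)$ and $0<s\le1$. We claim that for $x\neq0$

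$$
J(x)\left(1-e^{-s|x|^\kappa}\right)=P(x)+R(x),
$$

where $P\ge0$ is positive definite and $P(0)+\sum_{x\ne0}|R(x)|\le C_0s$.

For $\alpha\le2$ and any $\xi$, this holds with $R=0$, $C_0=1$ and

$$
P(x)=e^{-|x|/\xi}\int_0^s e^{-t|x|^\alpha}dt. \tag{9}
$$

For $\alpha>2$ and $\xi=\infty$, put $\nu=\alpha/2-1>0$. Then

$$
\frac{1-e^{-s|x|^2}}{|x|^\alpha}=\frac1{\Gamma(\alpha/2)}\int_0^\infty\left[t^\nu-(t-s)_+^\nu\right]e^{-t|x|^2}dt. \tag{10}
$$

The bracket is nonnegative. Let $P$ be the part with $t\le2$, so that $P(0)\propto\int_{2-s}^2t^\nu dt=O(s)$. For $t>2$ the bracket is at most $\nu s\,t^\nu$, so the remainder obeys $\sum_{x\neq0}|R(x)|=O(s)$. This proves the claim.

Write $\mu P\mu=\sum_{ij}P(x_i-x_j)\mu_i\mu_j$, including the diagonal. Positivity of $c_{ij}-\mu_i\mu_j$ turns Eq. (6) into

$$
F(0)-F(h)\le h\sum_i\mu_i-\tfrac12\,\mu P\mu+\tfrac14C_0sN. \tag{11}
$$

Suppose first that $A=\sum_xP(x)$ is finite, and let $\mathbf 1$ be the indicator function of the sample. Positive definiteness gives

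$$
\mu P\mu\ge\frac{2h}{A}\,\mu P\mathbf 1-\frac{h^2}{A^2}\,\mathbf 1P\mathbf 1 .
$$

Here $\mu P\mathbf 1=A\sum_i\mu_i+o(L)$, because $|\mu_i|\le1/2$ and $P$ is summable. Also $\mathbf 1P\mathbf 1\le AL$. Therefore

$$
\limsup_{L\to\infty}G_L(h)\le\frac{h^2}{2A}+\frac{C_0s}{4}. \tag{12}
$$

Equation (12) also holds for $A=\infty$. Dropping the part $t<t_0$ from Eq. (9) or (10) lowers $\mu P\mu$ and makes $P$ summable, and we may let $t_0\to0$ at the end.

Now let $\xi=\infty$. For $\alpha\le2$,

$$
A\ge(1-e^{-1})\sum_{|x|\ge s^{-1/\alpha}}|x|^{-\alpha}.
$$

For $\alpha>2$, Poisson summation gives $\sum_xe^{-t|x|^2}\ge(\pi/t)^{d/2}$, so $A\ge c\int_0^st^{\nu-d/2}dt$ with a constant $c>0$.

If $\alpha\le d$, then $A=\infty$ for every $s$. Letting $s\to0$ in Eq. (12) and using Eq. (3) gives $m=0$.

If $d<\alpha<d+2$, then $A\ge c\,s^{(\alpha-d)/\kappa}$. For $h\le1$ choose $s=h^{2\kappa/(\kappa+\alpha-d)}$. Then $\limsup G_L(2h)\le Cs$, and Eq. (3) gives $m\le Cs/h=Ch^\gamma$. For $h>1$ the bound follows from $m\le1/2$. This proves Theorem 3 and the first half of Theorem 1.

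In a random singlet state a weak field polarizes the moments that remain free at energy $h$, so that $m(h,0)\sim n_{FM}(h)$. Equation (5) therefore excludes the IRFP law $m\sim1/\ln^2h$ for all $1<\alpha<3$. If $m\sim h^{2/z}$, it requires

$$
z\le4\alpha-2\quad(1<\alpha\le2),\qquad z\le\frac{2(1+\alpha)}{3-\alpha}\quad(2\le\alpha<3).
$$

The SDRG value $z=2\alpha$ obeys these bounds and meets the first as $\alpha\downarrow1$.

*Isolated Spins.—* For lower bounds we return to the chain and polarize spins that have no close neighbors. We first bound their binding energy. At $h=0$ let

$$
E_j=\sum_{k\ne j}J_{jk}\langle S_j^xS_k^x+S_j^yS_k^y+\Delta S_j^zS_k^z\rangle .
$$

The obvious estimate $|E_j|\le\frac34\sum_kJ_{jk}$ is useless near $\alpha=1$. It can be replaced by a square-root law.

**Lemma.** *For $\alpha\le2$, any $\xi$, any $T\geq0$ and any arrangement of the spins,*

$$
|E_j|\le\frac{3\sqrt3}{4}\Big(\sum_{k\ne j}|x_k-x_j|^{-2\alpha}\Big)^{1/2}. \tag{13}
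$$

*Proof.* Put $a_k=|x_k-x_j|^{-\alpha}$ and $K_{kl}=e^{-|x_k-x_l|/\xi}$. In Eq. (7) choose the inverted positions $y_k=1/(x_k-x_j)$ for $k\ne j$, and $y_j=0$. For distinct $k,l\ne j$,

$$
J_{kl}|y_k-y_l|^\alpha=a_ka_lK_{kl},\qquad J_{jk}|y_k-y_j|^\alpha=a_kJ_{jk}\le a_k^2 .
$$

Add the diagonal terms to Eq. (7) and use $|c_{jk}|\le1/2$. This gives

$$
\sum_{k,l\ne j}a_ka_lK_{kl}c_{kl}\le\tfrac32\sum_{k\neq j}a_k^2 .
$$

The matrix $K$ is positive semidefinite with unit diagonal, so its Schur complement $K_{kl}-K_{kj}K_{jl}$ is positive semidefinite too. Since $J_{jk}=a_kK_{jk}$, we obtain

$$
\sum_{k,l\ne j}J_{jk}J_{jl}c_{kl}\le\tfrac32\sum_{k\neq j}a_k^2 .
$$

The Cauchy-Schwarz inequality for $c$, with $c_{jj}=1/2$, now yields

$$
\Big|\sum_{k\neq j}J_{jk}c_{jk}\Big|\le\frac{\sqrt3}{2}\Big(\sum_{k\neq j}a_k^2\Big)^{1/2}.
$$

The sum on the left equals $E_j$ for $\Delta=0$. By isotropy it equals $2E_j/3$ for $\Delta=1$. ∎

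Call a spin isolated if no other lattice site within the integer distance $r$ is occupied. The isolated spins in the sample form a set $I$, of density $\rho_r=p(1-p)^{2r}$. They obey $|E_j|\le\eta_r$, where $\eta_r$ is the better of the obvious estimate and Eq. (13), with the sums extended over all $|x|>r$. Thus $\eta_r\to0$ as $r\to\infty$ whenever $\mathcal J<\infty$. The convergence is also uniform in $\xi$ and in $\alpha\in[\alpha_0,2]$, for any $\alpha_0>1/2$.

Consider removing one isolated spin $j$. Use the partial trace of the zero-field Gibbs state as a trial state for the other spins. Its energy is $\langle H\rangle-E_j$, and by subadditivity its entropy is lower by at most $\ln2$. Hence $F(0)$ rises by at most $\eta_r+T\ln2$. The bound on $E_j$ holds for every arrangement, so we can remove any subset $Y\subset I$ one spin at a time.

Now restore the spins of $Y$ in a product state with $\langle\mathbf S_j\rangle=(u,0,0)$, where $0<u\le1/2$. Each has entropy at least $\ln2-4u^2$. Keep the other spins in their own zero-field Gibbs state. Their in-plane moments vanish, so they have no mean interaction with $Y$ or with the field. This trial state gives

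$$
F(0)-F(h)\ge|Y|\left(hu-\eta_r-4Tu^2\right)-u^2\sum_{i<j\in Y}J_{ij}. \tag{14}
$$

Given a profile $0\le g_j\le u\rho_r$, put each $j\in I$ into $Y$ independently with probability $g_j/(u\rho_r)$. Averaging Eq. (14),

$$
F(0)-F(h)\ge(h-\epsilon)\sum_{j\in I}\frac{g_j}{\rho_r}-\sum_{i<j\in I}J_{ij}\frac{g_ig_j}{\rho_r^2}, \tag{15}
$$

where $\epsilon=\eta_r/u+4Tu$. We can make $\epsilon$ arbitrarily small by choosing first $u$ small and then $r$ large.

Let $\mathcal J<\infty$ and take a constant profile $g$. Isolation events at distance greater than $2r$ are independent, and $J\le1$. The ergodic theorem then gives

$$
\liminf_{L\to\infty}G_L(h)\ge(h-\epsilon)g-\frac{g^2}{2}\left(\mathcal J+\frac{4r}{\rho_r}\right). \tag{16}
$$

For $\epsilon<h$ and small $g$ the right side is positive. By Eq. (3), $m>0$, which completes the proof of Theorem 1.

*Exact Response Laws.—* In cases (a) and (c) of Theorem 2 we have $\mathcal J\to\infty$, with $\mathcal J=2\zeta(\alpha)\simeq2/(\alpha-1)$ in case (a).

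For the lower bound, fix $u$ and $r$ and put $g=h/\mathcal J$ in Eq. (16). This is allowed once $\mathcal J$ is large, and it gives

$$
\mathcal J\liminf_LG_L\ge h^2/2-\epsilon h-o(1).
$$

The Lemma ensures that $\epsilon$ is small uniformly along the limit.

For the upper bound, fix $\delta>0$ and put $s=\delta/\mathcal J$ in Eq. (12). By Eq. (9),

$$
A\ge\mathcal J-\sum_{x\ne0}|x|^{-\alpha}e^{-s|x|^\alpha}.
$$

The subtracted sum is $O(\ln\mathcal J)$ for $\alpha\ge1$ and $O(\mathcal J^{1/\alpha-1})$ for $\alpha<1$. It is $o(\mathcal J)$ in both cases, since $\alpha>1/2$. Hence

$$
\mathcal J\limsup_LG_L\le h^2/2+\delta/4+o(1).
$$

As $\epsilon$ and $\delta$ are arbitrary, both limits of $\mathcal JG_L(h)$ tend to $h^2/2$ for every $h$. By convexity, $m_L(h)$ lies between the left and right difference quotients of $G_L$. Thus $\mathcal Jm\to h$, which proves (a) and (c).

In case (b) the magnetization is inhomogeneous. Define

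$$
\mathcal E(f)=\iint\frac{f(x)f(y)}{|x-y|^\alpha}\,dx\,dy .
$$

We use the classical fact [14] that, for $0<\alpha<1$, the density

$$
f_*(x)=\pi^{-1}\cos(\pi\alpha/2)\,[x(1-x)]^{(\alpha-1)/2},\qquad 0<x<1,
$$

has potential $\int_0^1f_*(y)|x-y|^{-\alpha}dy=1$ on $[0,1]$. Consequently $\mathcal E(f_*)=\int f_*=C_\alpha$, the Riesz capacity of the unit interval.

For the lower bound, take $g_j=hL^{\alpha-1}f(x_j/L)$ in Eq. (15), with $f\ge0$ continuous on $[0,1]$. This is allowed for large $L$. The rescaled set $I/L$ becomes equidistributed by the ergodic theorem. Pairs closer than $\delta L$ contribute only $O(\delta^{1-\alpha})L^\alpha$ to the double sum, so they are negligible as $\delta\to0$. Therefore

$$
\liminf_L L^{1-\alpha}G_L\ge(h-\epsilon)h\int f-\tfrac12h^2\mathcal E(f).
$$

Take $f=\min(f_*,k)$, and let $k\to\infty$ and $\epsilon\to0$. The right side tends to $h^2C_\alpha/2$.

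For the upper bound, take $s=BL^{-\alpha}$ in Eq. (11), with fixed $B\ge1$. The error term $sN/4$ is $O(L^{1-\alpha})=o(L^\alpha)$. The kernel is

$$
P(x)=L^{-\alpha}P_B(x/L),\qquad P_B(x)=\int_0^Be^{-t|x|^\alpha}dt .
$$

The symmetric stable density of index $\alpha$ is continuous, strictly positive, and asymptotically proportional to $|q|^{-1-\alpha}$ [15]. Hence the Fourier transform obeys $\hat P_B(q)\ge c(1+|q|)^{-1-\alpha}$ for $B\ge1$. As $B\to\infty$ it increases to $\hat J(q)\propto|q|^{\alpha-1}$, the transform of $|x|^{-\alpha}$.

Take the density with unit potential on $[-\delta,1+\delta]$, and convolve it with a smooth probability density supported in $[-\delta,\delta]$. Call the result $f$. Its potential $\phi$ equals one on $[0,1]$, and $\mathcal E(f)\le C_\alpha(1+2\delta)^\alpha$. Since $\hat\phi=\hat J\hat f$, the Cauchy-Schwarz inequality in Fourier space gives

$$
\Big(\sum_i\mu_i\Big)^2=\Big(\sum_i\mu_i\phi(x_i/L)\Big)^2\le L^\alpha D_B\;\mu P\mu,
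$$

where

$$
D_B=\int\frac{dq}{2\pi}\,\frac{\hat J^2|\hat f|^2}{\hat P_B}.
$$

This integral converges because $\hat f$ decays rapidly and $\alpha>1/2$. Inserting the inequality into Eq. (11) and maximizing over $\sum_i\mu_i$ gives

$$
\limsup_L L^{1-\alpha}G_L\le h^2D_B/2 .
$$

By dominated convergence, $D_B\to\mathcal E(f)$ as $B\to\infty$. Letting $\delta\to0$ we find $L^{1-\alpha}G_L\to h^2C_\alpha/2$, and convexity yields Eq. (4). This completes the proof of Theorem 2.

For $1/2<\alpha<1$ the chain thus responds like a conductor of capacitance $C_\alpha L^\alpha$. Theorems 1 and 2(b) rule out a bulk susceptibility $\chi\sim T^{1/\alpha-1}$ in this regime. The discrepancy has a simple interpretation. The SDRG counts a spin as free once each of its couplings is below $T$. A uniform polarization, however, is opposed by the sum of these couplings, which diverges for $\alpha\le1$.

*Finite Cutoff Length.—* Reference [3] found that a cutoff proportional to $L$ moves the crossover to smaller $\alpha$. If $\xi$ is instead held fixed as $L\to\infty$, Eq. (16) gives $m>0$ for every $\alpha>0$, so the phase with $m=0$ disappears.

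A rare-region argument of Griffiths type [16] gives more. Let $0\le T\le h\le1$, and take $Y=I$ and $u=1/16$ in Eq. (14). Then $hu-4Tu^2\ge3h/64$. The remaining terms cost at most $\sum_{|x|>r}J(x)\le2\xi e^{-r/\xi}$ per isolated spin. Choose the smallest integer $r\ge1$ for which this is at most $h/32$. Equation (3) then gives

$$
m\ge\rho_r/64\ge c\,h^{2\lambda\xi},\qquad\lambda=-\ln(1-p), \tag{17}
$$

with $c>0$ depending only on $p$ and $\xi$. When $2\lambda\xi<1$, the response $m/h$ diverges as $T\le h\to0$, for every $\alpha$.

In conclusion, we have located the threshold $\alpha^*=1$ of the disordered long-range chain directly in the quantum Hamiltonian. Below it the chain is magnetically incompressible at all temperatures, and its finite-size response is given exactly by Eq. (4) for $\alpha>1/2$. Above it the response sets in with the universal amplitude $(\alpha-1)/2$. For $1<\alpha<3$, infinite-randomness scaling of the magnetization is impossible.

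Several questions remain open. The threshold proved here separates zero from nonzero magnetization. We have not proved that $\chi(T\to0)$ diverges for $\alpha>1$ and $\xi=\infty$, nor that $z=2\alpha$. Equation (5) bounds the susceptibility averaged over fields between $0$ and $h$; at strictly zero field we have only Eq. (8). The low-field exponent for $\alpha\ge3$ and the response of the XX chain along the $z$ axis are also not covered.

In higher dimensions, decimation generates ferromagnetic bonds, which has obstructed the asymptotic analysis of doped semiconductors [3]. Theorem 3 involves no decimation and applies in $d=3$ for $\alpha<5$. A description of the metallic side will in addition have to include the oscillating sign of the RKKY coupling and Kondo screening.
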